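# Approximating average-energy games in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an average-energy game with bounded energy, a controller must keep a resource between $0$ and a capacity $U$ while its long-run average stays below a threshold $t$. Deciding the winner is EXPTIME-complete, even if the average is ignored.

We prove that these games have a fully polynomial-time approximation scheme. In time polynomial in the binary size of the input and in $1/\varepsilon$, we either establish that the specification is unrealizable, or build a controller that keeps the energy in $[0,(1+\varepsilon)U]$ with average at most $t+\varepsilon U$. The energy updates, the initial energy and the lower bound are not relaxed. The method also handles parity and mean-payoff objectives under a capacity constraint, and it approximates the least sufficient capacity. We show that neither of the two relaxations can be removed.

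## 1 Introduction

**Games with bounded energy.** Energy games describe a controller that manages a resource against a hostile environment. When the resource must stay below a capacity as well as above zero, having more of it is no longer always an advantage. The winning energy levels of a state can then form a complicated set, and the problem becomes EXPTIME-complete [2].

Bouyer, Markey, Randour, Larsen and Laursen [4] added the requirement that the average energy level be small. Their motivation was a hydraulic pump [5], whose accumulator has hard limits and wears out faster under high pressure. They identify the resulting objective, $\mathit{AE}_{LU}$, as the relevant one for finite storage, and prove it EXPTIME-complete. Their algorithm records the energy level in the state, so its running time is polynomial in $U$ rather than in $\log U$.

**The question.** The hardness proofs force the controller to hit an energy level exactly. A designer, on the other hand, can usually afford a slightly larger tank. We ask whether such a margin makes synthesis tractable. Rounding the weights does not settle this, because plays are infinite and rounding errors accumulate without bound.

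| Objective | Exact problem | Approximation |
|---|---|---|
| bounded energy | EXPTIME-complete [2] | polynomial (Thm. 3) |
| bounded energy and parity | EXPTIME-hard [2] | polynomial (Thm. 3) |
| bounded energy and average-energy | EXPTIME-complete [4] | polynomial (Thm. 2) |
| average-energy, no capacity | EXPSPACE-hard, in 2EXPTIME [3] | PSPACE-hard (Thm. 10) |

*Table 1: Two-player games with binary weights. "Polynomial" refers to the input size and $1/\varepsilon$.*

**Contributions.** Table 1 gives an overview.

A) We give a deterministic, fully polynomial approximation scheme for $\mathit{AE}_{LU}$ games, including the synthesis of a controller (Thm. 2). In particular, if a specification remains realizable when $U$ and $t$ are both lowered by an inverse-polynomial fraction of $U$, then a controller for the original specification can be built in polynomial time.

B) This follows from a theorem on bounded energy games with arbitrary costs (Thm. 1), which also covers parity and mean-payoff objectives. It yields a $(1+\varepsilon)$-approximation of the least capacity that suffices to win (Thm. 3).

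C) We show that the form of the guarantee is necessary (Thm. 10). Without the slack on the capacity, or without the slack on the average, the problem is EXPTIME-hard. The additive error $\varepsilon U$ cannot be replaced by a multiplicative one unless P = PSPACE.

The proof has three steps. First, we thicken a winning region so that it consists of few intervals, whose endpoints depend on a *credit* that accounts for the costs (Sect. 4). Second, we compute these endpoints by storing the credit in floating point with randomized rounding. The energy itself is never rounded (Sect. 5). Third, we search for the credits at which the intervals start to overlap (Sect. 6).

**Related work.** Exact questions on the existence and size of capacities are studied in [14, 17]. Average-energy games without a capacity were proved decidable in [3]. We know of no earlier polynomial-time approximation scheme for games with both energy bounds.

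Our algorithm relies on the recent price search of OpenAI [19], which solves mean-payoff games and max-norm contractions in polynomial time; see also [6, 10]. Applied to the expanded game of [4], those algorithms still take time polynomial in $U$. Our contribution is the reduction of that exponentially large game to problems of polynomial size. We inherit the very large exponent of the price search and make no claim of practicality.

Several ideas are adapted from elsewhere. Merging nearby values is classical for subset-sum [12], and interval endpoints are computed through games in static analysis [11]. Our randomized counter is a relative of Morris's counter [18] and of Markov chain approximations in control [16]. We compare it with the exact counter by doubling the variables, as in [7]. Asadi, Chatterjee, Ibsen-Jensen and Totzke [1] also run the price search with approximately computed signs. The encoding of priorities as costs is due to [15].

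## 2 Preliminaries

**Graph games.** A *game* is a tuple $G=(S_1,S_2,E,w)$. The finite set of states $S=S_1\uplus S_2$ is divided between players $\mathcal P_1$ and $\mathcal P_2$. Every state has an outgoing edge in $E\subseteq S\times S$, and $w\colon E\to\mathbb Z$ gives the weights, written in binary. The owner of the current state chooses the next edge.

A *configuration* is a pair $(s,e)$ of a state and an energy level. The edge $(s,s')$ leads from $(s,e)$ to $(s',e+w(s,s'))$. We write $[a..b]$ for the set of integers from $a$ to $b$. The *mean* of a sequence is the upper limit of the averages of its prefixes.

**Objectives.** Let $U\ge1$ be an integer and $t$ a rational. A play from $(s_{\rm init},0)$ satisfies $\mathit{EG}_{LU}(U)$ if its energy levels stay in $[0..U]$. It satisfies $\mathit{AE}_{LU}(U,t)$ if, moreover, their mean is at most $t$. Given priorities $\pi\colon S\to[0..|S|]$, a play satisfies the *parity* condition if the largest priority seen infinitely often is even. Memoryless strategies suffice for both players in finite mean-payoff and parity games [8, 9].

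A *controller* is a finite-memory strategy of $\mathcal P_1$ whose memory states have polynomial length and whose moves and updates are computable in polynomial time.

**Algorithmic tools.** We use three results of [19].

**Fact A** ([19, Thm. 11]; see [6]). *Values and optimal memoryless strategies of mean-payoff games are computable in polynomial time.*

**Fact B** ([19, Thm. 8]; see [10, Thm. 4.1]). *Let $F$ be a polynomial-time computable $(1-\beta)$-contraction of a cube in the max-norm. Its fixed point can be approximated within $\zeta$ in time polynomial in the description of $F$, the dimension, $\log(1/\beta)$ and $\log(1/\zeta)$.*

For the third result, fix a finite set $\Lambda$ and $R\in\mathbb N$. A *query* is a vector $u\in\mathbb Z^\Lambda$, and its answer assigns a sign to every index. A *hypothesis* is a triple $(h,Z,b)$ with $h\in\{-1,+1\}$, $\emptyset\ne Z\subseteq\Lambda$ and $b\in[-R..R]^Z$. It is *consistent* with the answer to $u$ if the sign $h$ is given to every $\lambda\in Z$ at which $h(b_\lambda-u_\lambda)$ is non-negative and maximal over $Z$.

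**Fact C** (price search; [19, Thm. 2], see [6, Sect. 4] and [1, Thm. 2.5]). *A deterministic algorithm, running in time polynomial in $|\Lambda|$ and $\log R$, makes queries and returns $u^\circ\in\mathbb Z^\Lambda$ with the following property. For every hypothesis $(h,Z,b)$ consistent with all the answers, $h(b_\lambda-u^\circ_\lambda)\le0$ for all $\lambda\in Z$.*

The statement in [1] assumes $Z=\Lambda$ and consistency at every vector. To obtain the form above, set $b_\lambda=-h(R+1)$ outside $Z$, replace an answer by $-\operatorname{sign}(u_\lambda)$ whenever $|u_\lambda|>R$, and extend the answers by $h$ at the vectors that are not queried.

## 3 Bounded Energy with Slack

**Problem (approximate $\mathit{AE}_{LU}$).** Given $G$, $s_{\rm init}$, $U$, $t$ and a rational $\varepsilon\in(0,1]$, either output a controller that wins $\mathit{AE}_{LU}(\lfloor(1+\varepsilon)U\rfloor,\,t+\varepsilon U)$, or correctly report that $\mathcal P_1$ does not win $\mathit{AE}_{LU}(U,t)$.

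**Illustration.** Weights far smaller than $\varepsilon U$ matter in two ways. A forced loop of weight $1$ is losing for every capacity, whereas a forced loop of weight $0$ is safe. Moreover, the time needed to cross a range of energy levels is inversely proportional to the drift in that range. The average can therefore depend on the ratio of two such weights.

### 3.1 Priced games

A *priced game* consists of a game $G$, integers $\delta,n,K\ge1$, the capacity $U=n\delta$, an initial configuration $(s_0,\delta)$, and costs on nodes. A *node* is an element $p=(s,x)$ of
$$P=S\times\{\delta,2\delta,\dots,(n+1)\delta\},$$
and $x$ is its *anchor*. We put $p_0=(s_0,\delta)$.

Each node has an integer *cost* $c_p$ and an integer *tolerance* $a_p\ge1$, with $|c_p|\le Ka_p$. Its *heavy* and *light* costs are $c_p^+=c_p+a_p$ and $c_p^-=c_p-a_p$. For $e\in[0..U]$, let
$$f(s,e)=\max\{c_p^+ : p=(s,x)\in P,\ x-2\delta\le e\le x+\delta\}.$$
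We say that $\mathcal P_1$ *wins* the priced game if he can keep the energy in $[0..U]$ while the mean of $f$ is at most $0$.

**Theorem 1.** *A deterministic algorithm, running in time polynomial in $n$, $K$ and the binary size of a priced game, either correctly reports that $\mathcal P_1$ does not win it, or outputs a controller under which every play $z_0z_1\dots$ has the following properties.*

1. *The energy stays in $[0..U+2\delta]$.*
2. *Every configuration $z=(s,e)$ visited infinitely often can be assigned an integer $k(z)$ and a node $p(z)=(s,x)$ with $|e-x|\le\delta$, so that $k(z_{i+1})\le k(z_i)-c^-_{p(z_i)}$ for all large $i$.*

We prove Thm. 1 in Sects. 4–6. By telescoping, property 2 implies that the mean of the light costs is at most $0$.

### 3.2 Consequences

Given $G$, $U$ and $\varepsilon$, let $n=\lceil6/\varepsilon\rceil$ and let $\delta$ be the given capacity. Multiply the weights, $U$ and $t$ by $n$, so that $U=n\delta$ and $6\delta\le\varepsilon U$. Add a fresh state $s_0$ whose only edge leads to $s_{\rm init}$ and has weight $-\delta$. It remains to choose the costs.

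**Theorem 2.** *The approximate $\mathit{AE}_{LU}$ problem can be solved deterministically in time polynomial in the binary size of the input and in $1/\varepsilon$.*

*Proof.* We may assume $0\le t\le U$. For $p=(s,x)$, let $c_p=x/\delta-\lceil t/\delta\rceil-3$ and $a_p=1$. We can take $K=n+3$.

If $x\le e+2\delta$, then $c_p^+\le(e-t)/\delta$. Hence $f(s,e)\le(e-t)/\delta$, and a strategy winning $\mathit{AE}_{LU}(U,t)$ wins the priced game.

Under the controller of Thm. 1, the mean of $x/\delta-\lceil t/\delta\rceil-4$ is at most $0$, and $e\le x+\delta$. So the average energy is at most $t+6\delta$, and the energy stays in $[0..U+2\delta]$. ∎

**Theorem 3.** *The following can be done deterministically in time polynomial in the input size and in $1/\varepsilon$.*

1. *If $\mathcal P_1$ wins $\mathit{EG}_{LU}(U)$ together with a parity condition, compute a controller for the same condition with capacity $(1+\varepsilon)U$.*
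2. *Let $\chi\colon S\to\mathbb Z$ be given in binary. If $\mathcal P_1$ wins $\mathit{EG}_{LU}(U)$ while the mean of $\chi$ is at most $0$, compute a controller with capacity $(1+\varepsilon)U$ under which the mean of $\chi-\varepsilon(|\chi|+1)$ is at most $0$.*

*Moreover, suppose that some capacity suffices in item 1, and let $U^*\ge1$ be the least one. A controller with capacity at most $(1+\varepsilon)U^*$ can be computed in time polynomial in the size of the game, $\log U^*$ and $1/\varepsilon$.*

*Proof.* For item 1, let $M=|S|(U+2\delta+1)$ and $B=3M+1$. For $p=(s,x)$, put $a_p=B^{\pi(s)}$. Let $c_p=-2a_p$ if $\pi(s)$ is even and $c_p=2a_p$ otherwise, and take $K=2$. On a simple cycle of at most $M$ configurations, the total heavy cost and the total light cost are both negative if the largest priority is even. Both are positive if it is odd.

A memoryless winning strategy on configurations therefore wins the priced game. Conversely, suppose that a play of the controller violates the parity condition. The transitions it uses infinitely often then contain a simple cycle of positive light cost, contradicting property 2.

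For item 2, let $K_0=\lceil2/\varepsilon\rceil$, $a_p=|\chi(s)|+1$, $c_p=K_0\chi(s)-a_p$ and $K=K_0+1$. Then $f=K_0\chi$ and $c_p^-\ge K_0(\chi(s)-\varepsilon a_p)$.

For the last claim, run item 1 with precision $\varepsilon/3$ on the capacities $U_1=1$ and $U_{i+1}=\max(U_i+1,\lfloor(1+\varepsilon/3)U_i\rfloor)$. A controller is returned at the latest when $U_i\ge U^*$. This takes $O(\varepsilon^{-1}\log(2U^*))$ calls, and the resulting capacity is at most $(1+\varepsilon/3)^2U^*\le(1+\varepsilon)U^*$. ∎

## 4 Certificates

Fix a priced game, and let
$$C=\max_p(|c_p|+a_p),\qquad H_0=|S|(U+1)C,\qquad H=H_0+C.$$
We describe winning regions by one interval around each anchor. The intervals depend on an integer *credit* $k$, from which the costs are paid.

### 4.1 Links and reaches

**Links.** The edges leaving a state of $\mathcal P_1$ form one *group*. Each edge leaving a state of $\mathcal P_2$ is a group on its own. Thus, in every round, $\mathcal P_2$ picks a group and $\mathcal P_1$ picks an edge in it.

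A *link* is a triple $\lambda=(p,g,q)$, where $p=(s,x)$ and $q=(s',x')$ are nodes and $g$ is a group containing $(s,s')$. Its *offset* is $o_\lambda=x'-w(s,s')-x$. Its *span* $J_\lambda$ is the set of integers between $x$ and $x+o_\lambda$, both included. The set $\Lambda$ of links has polynomial size.

A *threshold vector* is an element $\kappa$ of $(\mathbb Z\cup\{\infty\})^\Lambda$. The link $\lambda$ is *open* at credit $k$ if $\kappa_\lambda\le k$. A node $p=(s,x)$ is *live* at $k$ if, for every group $g$ of $s$, some link $(p,g,q)$ is open at $k$.

**Reaches.** A *reach function* is a non-decreasing map $r\colon\mathbb Z\to[0,\delta]^{P\times\{-1,+1\}}$. The number $r_{p,\sigma}(k)$ says how far the interval of $p$ extends in direction $\sigma$. For a real vector $v$ indexed by $P\times\{-1,+1\}$, define
$$\Phi^{\kappa,k}_{p,\sigma}(v)=\operatorname{clip}\Bigl(\min_{g}\ \max_{\lambda=(p,g,q)\text{ open at }k}\ (v_{q,\sigma}+\sigma o_\lambda)\Bigr).$$
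Here $g$ ranges over the groups of the state of $p$, $\max\emptyset=-\infty$, and clip is the projection onto $[0,\delta]$. The map $\Phi$ is non-decreasing in $v$ and $k$, and non-increasing in $\kappa$. Lowering all entries of $v$ by $y\ge0$ lowers it by at most $y$.

A reach function is a *heavy solution* for $\kappa$ if, for all $p,\sigma,k$,
$$r_{p,\sigma}(k)\le\Phi^{\kappa,k}_{p,\sigma}\bigl(r(k-c_p^+)\bigr).$$
Let $\gamma=1/(100\,|\Lambda|\,|P|\,H)$. A reach function is a *light solution* for $\kappa$ if, for all $p,\sigma,k$,
$$r_{p,\sigma}(k)\le\Phi^{\kappa,k}_{p,\sigma}\bigl(r(k-c_p^-)\bigr)+\gamma.$$
Both properties survive lowering thresholds, taking pointwise maxima of reach functions, and translating all credits and thresholds by the same integer.

**Justified links.** For an integer-valued reach function and a node $p=(s,x)$, let
$$I_p(k)=[x-r_{p,-1}(k)\,..\,x+r_{p,+1}(k)].$$
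The *cover* $C_g(j)$ is the union of the intervals $I_q(j)-w(s,s')$, over the edges $(s,s')\in g$ and the nodes $q=(s',x')$ live at $j$.

A link $\lambda=(p,g,q)$ is *justified at $j$* for $(\kappa,r)$ if $q$ is live at $j$ and $J_\lambda\subseteq C_g(j)$. This property is preserved when $j$ or $r$ increases, and when $\kappa$ decreases.

### 4.2 From strategies to certificates

Shifting a winning strategy upwards by at most $\delta$ gives a region made of long intervals. Each of these intervals contains an anchor.

**Lemma 4.** *If $\mathcal P_1$ wins the priced game, there are a threshold vector $\kappa^*$ and an integer-valued heavy solution $r^*$ for it, constant on $[H_0,\infty)$, such that:*

- *$p_0$ is live at some credit;*
- *every link $\lambda=(p,g,q)$ with $\kappa^*_\lambda<\infty$ is justified at $\kappa^*_\lambda-c_p^+$, and this number lies in $[0..H_0]$.*

*Proof.* Consider the finite mean-payoff game on configurations with energy in $[0..U]$, in which all other configurations are replaced by a losing sink. Fix a memoryless winning strategy, and let $\mathcal Z$ be the set of configurations reachable under it. A path pays $f$ at every configuration that it leaves. No cycle consistent with the strategy in $\mathcal Z$ has positive cost. So the largest cost $h(z)$ of a consistent, possibly empty path from $z\in\mathcal Z$ lies in $[0..H_0]$. Put
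$$V(s,k)=\bigcup\{[e..e+\delta] : (s,e)\in\mathcal Z,\ h(s,e)\le k\},\qquad V_g(k)=\bigcup_{(s,s')\in g}\bigl(V(s',k)-w(s,s')\bigr).$$
These sets grow with $k$, are empty for $k<0$, and are constant for $k\ge H_0$.

For every node $p=(s,x)$ and every group $g$ of $s$,
$$V(s,k)\cap[x-\delta..x+\delta]\subseteq V_g(k-c_p^+).\tag{1}$$
Indeed, an element of the left side lies in some $[e..e+\delta]$ with $h(s,e)\le k$ and $x-2\delta\le e\le x+\delta$. Then $f(s,e)\ge c_p^+$. The group $g$ contains an edge $(s,s')$ such that $(s',e+w(s,s'))\in\mathcal Z$ and $h(s',e+w(s,s'))\le k-f(s,e)$. This gives (1).

Call $p=(s,x)$ *good* at $k$ if $x\in V(s,k)$. In that case, define $r^*_{p,\pm1}(k)$ so that $I_p(k)$ is the largest interval that contains $x$ and lies in $V(s,k)\cap[x-\delta..x+\delta]$. Otherwise set both reaches to $0$. Every interval $[e..e+\delta]$ with $e\in[0..U]$ contains an anchor. Hence
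$$V(s,k)=\bigcup\{I_p(k) : p=(s,x)\text{ good at }k\}.\tag{2}$$
For $\lambda=(p,g,q)$, let $\kappa^*_\lambda=j+c_p^+$, where $j$ is least such that $q$ is good at $j$ and $J_\lambda\subseteq V_g(j)$. If there is no such $j$, let $\kappa^*_\lambda=\infty$. Otherwise $j\in[0..H_0]$.

Let $p=(s,x)$ be good at $k$, let $g$ be a group of $s$, let $e\in I_p(k)$, and put $j=k-c_p^+$. By (1), $I_p(k)\subseteq V_g(j)$. By (2), there is a link $\lambda=(p,g,q)$, with $q=(s',x')$ good at $j$, such that $e\in I_q(j)-w(s,s')$. The intervals $I_p(k)$ and $I_q(j)-w(s,s')$ lie in $V_g(j)$ and share the point $e$. The first contains $x$ and the second contains $x+o_\lambda$. Hence $J_\lambda\subseteq V_g(j)$, and $\lambda$ is open at $k$.

It follows that good nodes are live. Taking $e=x+\sigma r^*_{p,\sigma}(k)$ also gives $r^*_{p,\sigma}(k)\le r^*_{q,\sigma}(j)+\sigma o_\lambda$. So $r^*$ is a heavy solution, the inequality being trivial at nodes that are not good.

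Since good nodes are live, (2) gives $V_g(j)\subseteq C_g(j)$. This yields the required justifications. Finally, $p_0$ is good at $H_0$. ∎

### 4.3 From certificates to controllers

The error $\gamma$ in a light solution could in principle accumulate along a play. The next proof removes it by rounding at an offset that no value is close to.

**Lemma 5.** *Let $r$ be a light solution for $\kappa$ whose coordinates take fewer than $1/(4\gamma)$ distinct values in total. Suppose that $p_0$ is live at some credit, and that every link $\lambda=(p,g,q)$ with $\kappa_\lambda<\infty$ is justified at $\kappa_\lambda-c_p^-$ for $(\kappa,\lfloor r+\frac14\rfloor)$. Suppose also that $r$ is computable in polynomial time and is constant above a known credit, and that this credit and the finite thresholds have polynomial length. Then there is a controller, constructible in polynomial time, with properties 1 and 2 of Thm. 1.*

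*Proof.* **An exact solution.** For each value $y$ of $r$, the set of $\alpha\in[\frac14,\frac12]$ such that $y+\alpha$ has fractional part below $\gamma$ has measure at most $\gamma$. So some $\alpha_0\in[\frac14,\frac12]$ avoids all these sets. Put $\bar r=\lfloor r+\alpha_0\rfloor=\lfloor r+\alpha_0-\gamma\rfloor$. The map $y\mapsto\lfloor y+\alpha_0\rfloor$ commutes with minima, maxima, integer shifts and clip. Therefore
$$\bar r_{p,\sigma}(k)\le\Phi^{\kappa,k}_{p,\sigma}\bigl(\bar r(k-c_p^-)\bigr).$$
The justifications remain valid for $\bar r$. Below, intervals and covers refer to $\bar r$.

**Invariance.** Let $p=(s,x)$ be live at $k$, let $g$ be a group of $s$, and put $k'=k-c_p^-$. We claim that
$$I_p(k)\subseteq C_g(k').\tag{3}$$
Every link $(p,g,q)$ open at $k$ is justified at $k'$. At least one exists, so $x\in C_g(k')$. If $\bar r_{p,\sigma}(k)>0$, one such link $\lambda$ satisfies $\bar r_{p,\sigma}(k)\le\bar r_{q,\sigma}(k')+\sigma o_\lambda$. The intervals $J_\lambda$ and $I_q(k')-w(s,s')$ lie in $C_g(k')$ and share the point $x+o_\lambda$. Their union contains $x$ and extends at least to $x+\sigma\bar r_{p,\sigma}(k)$. This proves (3).

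**The controller.** It does not need to know $\alpha_0$. For $z=(s,e)$, let
$$\Delta(z,k)=\min_{p=(s,x)\text{ live at }k}\ \max_{\sigma}\ \bigl(\sigma(e-x)-r_{p,\sigma}(k)\bigr),$$
with $\min\emptyset=\infty$. This is non-increasing in $k$. We have $\Delta(z,k)\le\alpha_0$ exactly when $e\in I_p(k)$ for some node $p=(s,x)$ live at $k$.

The controller stores the energy and a number $\alpha$, initially $0$. At a configuration $z$, it proceeds as follows.

1. Find by binary search the least $k$ with $\Delta(z,k)\le\alpha$, and the first node $p$ that attains $\Delta(z,k)$. Put $k'=k-c_p^-$.
2. If $\mathcal P_1$ owns the state, move to a successor $z'$ that minimizes $\Delta(z',k')$. Otherwise, let $z'$ be the successor chosen by $\mathcal P_2$.
3. Replace $\alpha$ by $\max(\alpha,\Delta(z',k'))$.

The binary search is possible because no node is live below the smallest threshold, and because $\Delta$ is constant above a known credit. Initially a suitable $k$ exists, since $p_0$ is live at some credit and the energy equals its anchor. If $\alpha\le\alpha_0$, then (3) gives $\Delta(z',k')\le\alpha_0$. By induction, $\alpha\le\alpha_0$ always holds and step 1 always succeeds.

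The energy is therefore always within $\delta$ of the chosen anchor, which gives property 1. The number $\alpha$ never decreases and has finitely many possible values, so it is eventually constant. From then on, $k$ and $p$ depend only on $z$, and the next value of $k$ is at most $k'$. This is property 2. ∎

## 5 Computing Reaches with a Floating-Point Credit

Once the thresholds are fixed, reaches obey a monotone system with one copy for each credit. There are exponentially many copies. We keep only those whose credit is a floating-point number, and let the tolerances $a_p$ pay for the resulting noise.

A *trial* is a threshold vector $\theta$ whose finite entries lie in $[-H..H]$.

**Lemma 6.** *Given a trial $\theta$, one can construct in polynomial time a reach function $r^\theta$, computable in polynomial time, such that:*

1. *$r^\theta$ is a light solution for $\theta$, vanishes below $-H$, and is constant on $[8H,\infty)$;*
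2. *$r^\theta(0)\ge r(0)-\gamma$ for every heavy solution $r$ for $\theta$ that is constant on $[H,\infty)$.*

### 5.1 Randomized rounding

Let $\beta=\gamma/(4\delta)$, and let $m$ be least such that $\rho:=(2/3)^m\le\beta^2$. Put $\Gamma=3K$ and $\eta=1/(600mK^2)$. Let $\nu$ be least such that $2^\nu\ge8K/\eta$.

Let $\mathcal L$ be the set of integers with at most $\nu$ significant binary digits, including $0$ and negative numbers. Since $2^\nu=O(mK^3)$, only polynomially many elements of $\mathcal L$ lie in $[-4H..4H]$. The *rounding* of an integer $y$ is $y$ itself if $y\in\mathcal L$. Otherwise it is the random variable with expectation $y$ supported on the two elements of $\mathcal L$ adjacent to $y$. It differs from $y$ by at most $2^{1-\nu}|y|$.

We compare a rounded credit $\ell$ with an exact credit that differs from it by a margin $D$. The risk that this margin is used up is measured by
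$$\psi(D,\ell)=\begin{cases}1&\text{if }D<0,\\ (1-\Gamma D/|\ell|)^m&\text{if }0\le\Gamma D<|\ell|,\\ 0&\text{if }\Gamma D\ge|\ell|.\end{cases}$$
This function is non-increasing in $D$ and non-decreasing in $|\ell|$, and $\psi(0,0)=0$. In one step the margin gains the tolerance and suffers the rounding error. The next lemma says that the risk essentially does not grow.

**Lemma 7.** *Let $\ell\in\mathcal L$, and let $a\ge1$, $D\ge0$ and $c$ be integers with $|c|\le Ka$. Let $\ell'=\ell-c+\xi$ be the rounding of $\ell-c$. For either sign,*
$$\mathbb E\,\psi(D+a\pm\xi,\ell')\le\psi(D,\ell)+\rho.$$

*Proof.* Write $d=|\ell|$, $d'=|\ell'|$ and $D'=D+a\pm\xi$.

**Case $\eta d\le Ka$.** Here $|\ell-c|\le2Ka/\eta$, so $|\xi|\le a/2$. Therefore
$$\Gamma D'\ge\Gamma D+\Gamma a/2,\qquad d'\le d+Ka+a/2\le d+\Gamma a/2.$$
If $\Gamma D\ge d$, then $\Gamma D'\ge d'$. If $\Gamma D<d$, then $d'=0$ or $\Gamma D'/d'\ge\Gamma D/d$. In all cases, $\psi(D',\ell')\le\psi(D,\ell)$.

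**Case $\eta d>Ka$.** Now $|\ell-c|\le2d$, so $|\xi|\le\eta d$ and $|\ell'-\ell|\le2\eta d$. In particular, $d'\ge d/2$. As $\ell\in\mathcal L$, the possible values of $\ell'$ lie weakly on the same side of $\ell$. Hence $\mathbb E|\ell'-\ell|=|c|\le Ka$ and $\mathbb E|\xi|\le2Ka$.

Put $v=\Gamma D/d$ and $v'=\Gamma D'/d'$. We always have $\psi(D',\ell')\le\max(0,1-v')^m$. If $v\ge\frac12$, then
$$v'\ge\frac{1/2-\Gamma\eta}{1+2\eta}\ge\frac13,$$
so $\psi(D',\ell')\le\rho$.

Suppose that $v<\frac12$, and let $X=v'-v$. Then $X=A/d'$, where $A=\Gamma a\pm\Gamma\xi-v(d'-d)$. Using $\mathbb E\xi=0$ and the estimates above,
$$\mathbb EA\ge2Ka,\qquad \mathbb E|A|\le10K^2a,\qquad |A|\le7K\eta d,\qquad |1/d'-1/d|\le4\eta/d.$$
Consequently,
$$\mathbb EX\ge\frac{2Ka-40\eta K^2a}{d}\ge\frac{Ka}{d},\qquad |X|\le14K\eta,\qquad \mathbb EX^2\le14K\eta\cdot\frac{20K^2a}{d}.$$
Let $\tau=m/(1-v)\le2m$. By the choice of $\eta$, we have $\tau|X|\le1$ and $\tau\,\mathbb EX^2\le Ka/d\le\mathbb EX$. Since $e^{-y}\le1-y+y^2$ for $|y|\le1$,
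$$\mathbb E\,\psi(D',\ell')\le(1-v)^m\,\mathbb E\,e^{-\tau X}\le(1-v)^m\bigl(1-\tau\,\mathbb EX+\tau^2\,\mathbb EX^2\bigr)\le\psi(D,\ell).\qquad∎$$

### 5.2 Proof of Lemma 6

**The finite system.** Let $T$ be the least power of two with $T\ge2H$, so that $T<4H$. Let $\mathcal L_0=\mathcal L\cap[-H..T]$. A *table* assigns a vector $Y(\ell)\in[0,\delta]^{P\times\{-1,+1\}}$ to each $\ell\in\mathcal L_0$. We extend it to $\mathcal L$ by $Y(\ell)=0$ for $\ell<-H$ and $Y(\ell)=Y(T)$ for $\ell>T$. Define
$$F(Y)_{p,\sigma}(\ell)=\Phi^{\theta,\ell}_{p,\sigma}\bigl(\mathbb E\,Y(\ell')\bigr),$$
where $\ell'$ is the rounding of $\ell-c_p$. The map $F$ sends tables to tables, is monotone, and is nonexpansive in the max-norm.

Thus $F_\beta=(1-\beta)F+\beta\delta$ is a contraction of a cube of polynomial dimension, and $F\le F_\beta\le F+\beta\delta$. Let $Y^*$ be its fixed point. By Fact B, we can compute a table $Y$ with $\|Y-Y^*\|_\infty\le\beta\delta$. Then
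$$Y\le F(Y^*)+2\beta\delta\le F(Y)+3\beta\delta.\tag{4}$$
Define, coordinatewise,
$$r^\theta(k)=\max\Bigl(0,\ \max_{\ell\in\mathcal L_0}\bigl(Y(\ell)-\delta\psi(k-\ell,\ell)\bigr)\Bigr).$$
This is a reach function. It vanishes for $k<-H$ and is constant for $k\ge2T$.

**Item 1.** For every $k\in\mathbb Z$ and every $\ell\in\mathcal L$,
$$r^\theta(k)\ge Y(\ell)-\delta\psi(k-\ell,\ell).\tag{5}$$
This is immediate for $\ell\le T$. For $\ell>T$, it follows from $\psi(k-T,T)\le\psi(k-\ell,\ell)$.

Suppose that $r^\theta_{p,\sigma}(k)>0$, and let $\ell$ attain the maximum. Then $D=k-\ell\ge0$. Let $k'=k-c_p^-$, and let $\ell'=\ell-c_p+\xi$ be the rounding of $\ell-c_p$. We have $k'-\ell'=D+a_p-\xi$. Apply (5) to $k'$ and $\ell'$, take expectations, and use Lem. 7:
$$r^\theta(k')\ge\mathbb E\,Y(\ell')-\delta\psi(D,\ell)-\delta\rho.$$
Since $k\ge\ell$, the properties of $\Phi$ and (4) give
$$\Phi^{\theta,k}_{p,\sigma}\bigl(r^\theta(k')\bigr)\ge F(Y)_{p,\sigma}(\ell)-\delta\psi(D,\ell)-\delta\rho\ge r^\theta_{p,\sigma}(k)-3\beta\delta-\delta\rho.$$
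As $3\beta\delta+\delta\rho\le\gamma$, the function $r^\theta$ is a light solution.

**Item 2.** Let $r$ be a heavy solution for $\theta$ that is constant on $[H,\infty)$. It vanishes below $-H$, where no link is open. For $\ell\in\mathcal L$, put
$$Y^\circ(\ell)=\max_{k\in\mathbb Z}\bigl(r(k)-\delta\psi(\ell-k,\ell)\bigr).$$
Then $0\le Y^\circ\le\delta$. Also $Y^\circ(\ell)=0$ for $\ell<-H$, and $Y^\circ(\ell)=r(H)$ for $\ell\ge2H$. So $Y^\circ$ is the extension of a table. Moreover, $Y^\circ(0)\ge r(0)$.

We claim that $Y^\circ\le F(Y^\circ)+\delta\rho$. Suppose that $Y^\circ_{p,\sigma}(\ell)>0$, and let $k$ attain the maximum. Then $D=\ell-k\ge0$. With $k'=k-c_p^+$ and $\ell'$ as before, $\ell'-k'=D+a_p+\xi$. By Lem. 7,
$$\mathbb E\,Y^\circ(\ell')\ge r(k')-\delta\psi(D,\ell)-\delta\rho.$$
Since $\ell\ge k$ and $r$ is a heavy solution,
$$F(Y^\circ)_{p,\sigma}(\ell)\ge\Phi^{\theta,k}_{p,\sigma}\bigl(r(k')\bigr)-\delta\psi(D,\ell)-\delta\rho\ge Y^\circ_{p,\sigma}(\ell)-\delta\rho.$$
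This proves the claim.

Let $y\ge0$ be least such that $Y^\circ\le Y^*+y$. Then
$$Y^\circ\le F_\beta(Y^\circ)+\delta\rho\le Y^*+(1-\beta)y+\delta\rho,$$
so $y\le\delta\rho/\beta\le\beta\delta$. Hence $r^\theta(0)\ge Y(0)\ge Y^\circ(0)-2\beta\delta\ge r(0)-\gamma$. ∎

## 6 Finding the Thresholds

Lem. 6 is accurate only at credit $0$. We therefore test each link separately, after translating the credits so that its justification takes place at $0$. The price search selects the tests, and a mean-payoff game combines the successful ones.

### 6.1 The tests

Run the algorithm of Fact C on $\Lambda$ with $R=2H|\Lambda|+H+1$. To answer a query $u$ at the link $\lambda=(p,g,q)$, put $o=u_\lambda-c_p^+$ and form the trial
$$\theta_\mu=\begin{cases}\max(u_\mu-o,\,-H)&\text{if }u_\mu-o\le H,\\ \infty&\text{otherwise.}\end{cases}$$
If $\lambda$ is justified at $0$ for $(\theta,\lfloor r^\theta+\frac14\rfloor)$, answer $-1$ and record $(\lambda,\theta)$ as *accepted*. Otherwise answer $+1$. Each answer takes polynomial time by Lem. 6. Let $u^\circ$ be the output of the search.

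When $\mathcal P_1$ wins the priced game, take $(\kappa^*,r^*)$ from Lem. 4 and let $Z^*=\{\lambda:\kappa^*_\lambda<\infty\}$. Then $|\kappa^*_\lambda|\le H$ on $Z^*$.

**Lemma 8.** *If $\mathcal P_1$ wins the priced game, then $u^\circ_\lambda\le H$ for all $\lambda\in Z^*$.*

*Proof.* By Fact C, it suffices to show that the hypothesis $(-1,Z^*,\kappa^*)$ is consistent with all the answers. Let $u$ be a query, and let $\lambda=(p,g,q)$ maximize $u_\lambda-\kappa^*_\lambda$ over $Z^*$. Put $j=\kappa^*_\lambda-c_p^+\in[0..H_0]$.

For $\mu\in Z^*$, maximality gives $u_\mu-o\le\kappa^*_\mu-j$, and the right side lies in $[-H..H]$. So the trial satisfies $\theta_\mu\le\kappa^*_\mu-j$ for every link $\mu$.

Hence $k\mapsto r^*(k+j)$ is a heavy solution for $\theta$, constant on $[H,\infty)$, for which $\lambda$ is justified at $0$. Lem. 6 gives $\lfloor r^\theta(0)+\frac14\rfloor\ge r^*(j)$. So the answer at $\lambda$ is $-1$. ∎

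### 6.2 The auxiliary game

Let $\mathcal A$ be the following mean-payoff game of polynomial size. At a link $\lambda=(p,g,q)$, player $\mathcal P_1$ chooses an accepted pair $(\lambda,\theta)$. Then $\mathcal P_2$ chooses a link $\mu$ with $\theta_\mu<\infty$, and the play continues from $\mu$. The cost of this round is $c_p^--\theta_\mu$.

Player $\mathcal P_2$ always has a move, since $\theta_\lambda=c_p^+$. A link without an accepted pair gets a loop of cost $1$. All costs have absolute value at most $2H$. Player $\mathcal P_1$ wins if the mean cost is at most $0$. We solve $\mathcal A$ by Fact A, and let $Z$ be the set of links from which he loses.

**Lemma 9.** *If $\mathcal P_1$ wins the priced game, then $Z\cap Z^*=\emptyset$.*

*Proof.* Assume $Z\ne\emptyset$. Fix a memoryless strategy of $\mathcal P_2$ that keeps the play in $Z$ and makes all cycles there positive. For $\lambda\in Z$, let $b_\lambda$ be $R$ plus the least cost of a consistent, possibly empty path from $\lambda$. This minimum is attained by a simple path, so $H<b_\lambda\le R$.

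We show that $(+1,Z,b)$ is consistent with all the answers. Let $u$ be a query, and let $\lambda=(p,g,q)$ maximize $b_\lambda-u_\lambda$ over $Z$. Suppose that the answer at $\lambda$ is $-1$, with trial $\theta$. Let $\mu\in Z$ be the reply of $\mathcal P_2$ to $(\lambda,\theta)$. Since $\theta_\mu\ge u_\mu-u_\lambda+c_p^+$,
$$b_\lambda\le c_p^--\theta_\mu+b_\mu\le b_\mu-u_\mu+u_\lambda-2a_p.$$
This contradicts the choice of $\lambda$.

By Fact C, $u^\circ_\lambda\ge b_\lambda>H$ on $Z$. Lem. 8 now shows that $Z$ and $Z^*$ are disjoint. ∎

### 6.3 Proof of Theorem 1

Suppose that, for some group $g$ of $s_0$, all links $(p_0,g,q)$ belong to $Z$. We then report that $\mathcal P_1$ does not win. This is correct: if he won, Lem. 4 would give such a link in $Z^*$, contradicting Lem. 9.

Otherwise, fix a memoryless strategy $\lambda\mapsto\theta^\lambda$ of $\mathcal P_1$ that wins $\mathcal A$ from every link outside $Z$. For $\lambda=(p,g,q)\notin Z$, let $\kappa_\lambda\in[0..2H|\Lambda|]$ be the largest cost of a consistent, possibly empty path from $\lambda$. Put $D_\lambda=\kappa_\lambda-c_p^-$. Set $\kappa_\lambda=\infty$ on $Z$. Then $p_0$ is live at some credit.

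Whenever $\theta^\lambda_\mu$ is finite, $\kappa_\lambda\ge c_p^--\theta^\lambda_\mu+\kappa_\mu$. Hence
$$\kappa_\mu\le\theta^\lambda_\mu+D_\lambda\qquad\text{for all }\lambda\notin Z\text{ and }\mu\in\Lambda.\tag{6}$$
Define
$$r(k)=\max_{\lambda\notin Z}\ r^{\theta^\lambda}(k-D_\lambda).$$
By (6) and Lem. 6, each term is a light solution for $\kappa$, and therefore so is $r$. Each pair $(\lambda,\theta^\lambda)$ was accepted. So, again by (6), $\lambda$ is justified at $D_\lambda=\kappa_\lambda-c_p^-$ for $(\kappa,\lfloor r+\frac14\rfloor)$.

The coordinates of each $r^{\theta^\lambda}$ take at most $2|P|(9H+2)\le22|P|H$ values. Those of $r$ thus take at most $22|\Lambda||P|H<1/(4\gamma)$ values. The function $r$ is computable in polynomial time and is constant above $8H+\max_\lambda D_\lambda$. Lem. 5 provides the controller. ∎

## 7 Limits of Approximation

We finally show that the guarantee of Thm. 2 cannot be tightened in the natural ways. The first two items follow from known reductions.

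**Theorem 10.**

1. *The approximate $\mathit{AE}_{LU}$ problem becomes EXPTIME-hard if the capacity is not relaxed, or if $\varepsilon$ may be exponentially small.*
2. *It becomes EXPTIME-hard if the threshold $t$ is not relaxed, however much the capacity is relaxed.*
3. *For weights in $\{-1,0,1\}$, it is PSPACE-hard to distinguish games in which $\mathcal P_1$ wins $\mathit{AE}_{LU}(U,0)$ from games in which he cannot keep the energy non-negative with average below $1$. Hence, unless P = PSPACE, the optimal average cannot be approximated in polynomial time within any factor, with or without a capacity.*

*Proof.* For item 1, take $t=U$, and in the second case also $\varepsilon<1/U$. The problem is then the exact $\mathit{EG}_{LU}$ problem, which is EXPTIME-hard [2].

For item 2, consider the reduction from countdown games in [4, Sect. 5.2]. It uses $t=0$, and the energy never exceeds the initial countdown value $c_0$. All capacities $U\ge c_0$ therefore give the same winner.

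For item 3, we reduce from non-emptiness of alternating automata over a one-letter alphabet, which is PSPACE-complete [13]. Let $Q$ be the set of states of such an automaton. The set of states that accept the word of length $i+1$ is determined by the set for length $i$. So a non-empty language contains a word of length less than $U=2^{|Q|}$.

The game starts in a state of $\mathcal P_1$ with a loop of weight $1$ and an edge of weight $0$ to the initial state of the automaton. The players then simulate the automaton. They evaluate each transition formula along edges of weight $0$, and each letter read has weight $-1$. At an accepting state, $\mathcal P_1$ may instead move, with weight $0$, to a sink with a loop of weight $0$.

If a word of length $i<U$ is accepted, $\mathcal P_1$ takes the first loop $i$ times and reaches the sink with energy $0$. He thus wins $\mathit{AE}_{LU}(U,0)$.

Conversely, suppose that he keeps the energy non-negative with average below $1$. He must leave the first loop, say after $i$ turns, since otherwise the average is infinite. He must reach the sink, since otherwise the energy becomes negative. The average then equals the energy at the sink, which must be $0$. So every play reads exactly $i$ letters and ends in an accepting state, and the word of length $i$ is accepted. ∎

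## References

[1] A. Asadi, K. Chatterjee, R. Ibsen-Jensen, P. Totzke. Approximating the values of concurrent stochastic games in polynomial time. arXiv:2612.28612, 2026.

[2] P. Bouyer, U. Fahrenberg, K. G. Larsen, N. Markey, J. Srba. Infinite runs in weighted timed automata with energy constraints. FORMATS 2008.

[3] P. Bouyer, P. Hofman, N. Markey, M. Randour, M. Zimmermann. Bounding average-energy games. FoSSaCS 2017. arXiv:1610.07858.

[4] P. Bouyer, N. Markey, M. Randour, K. G. Larsen, S. Laursen. Average-energy games. GandALF 2015. arXiv:1509.07205.

[5] F. Cassez, J. J. Jessen, K. G. Larsen, J.-F. Raskin, P.-A. Reynier. Automatic synthesis of robust and optimal controllers – an industrial case study. HSCC 2009.

[6] C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.

[7] M. G. Crandall, P.-L. Lions. Two approximations of solutions of Hamilton–Jacobi equations. *Mathematics of Computation* 43, 1984.

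[8] A. Ehrenfeucht, J. Mycielski. Positional strategies for mean payoff games. *International Journal of Game Theory* 8, 1979.

[9] E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.

[10] J. Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.

[11] T. Gawlitza, H. Seidl. Precise fixpoint computation through strategy iteration. ESOP 2007.

[12] O. H. Ibarra, C. E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. *Journal of the ACM* 22, 1975.

[13] P. Jančar, Z. Sawa. A note on emptiness for alternating finite automata with a one-letter alphabet. *Information Processing Letters* 104, 2007.

[14] L. Juhl, K. G. Larsen, J.-F. Raskin. Optimal bounds for multiweighted and parametrised energy games. In *Theories of Programming and Formal Methods*, 2013.

[15] M. Jurdziński. Deciding the winner in parity games is in UP ∩ co-UP. *Information Processing Letters* 68, 1998.

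[16] H. J. Kushner, P. Dupuis. *Numerical Methods for Stochastic Control Problems in Continuous Time*. Springer, 2nd edition, 2001.

[17] K. G. Larsen, S. Laursen, M. Zimmermann. Limit your consumption! Finding bounds in average-energy games. arXiv:1510.05774, 2015.

[18] R. Morris. Counting large numbers of events in small registers. *Communications of the ACM* 21, 1978.

[19] OpenAI. Strongly polynomial linear programming. Preprint, 2026. Theorem numbers are as cited in [1].
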